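\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\renewcommand{\labelenumi}{{\bf \Roman{enumi}.}}

\newcommand{\Zi}{{\bf Z}}
\newcommand{\Ei}{{\bf E}}
\newcommand{\Pb}{{\bf P}}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\cd}{{\mathcal D}}
\newcommand{\cg}{{\mathcal G}}
\newcommand{\cm}{{\mathcal M}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\begin{center}
{\Large\bf Uniqueness of stochastic Ising models}\\[3mm]
{\Large\bf with absolutely summable interactions}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

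\begin{abstract}
Let $L=\sum_x c_x\nabla_x$ be a spin-flip operator defined on the local
functions over $\{-1,1\}^{\Zi^d}$. We prove that the closure of $L$ generates a
Feller semigroup if the rates $c_x$ are translation invariant and strictly
positive and have absolutely convergent Fourier series. Hence the heat-bath
dynamics of a translation invariant Ising interaction is unique, at every
temperature, whenever $\sum_{A\ni0}|J_A|<\infty$. The classical hypothesis is
$\sum_{A\ni0}|A|\,|J_A|<\infty$.

We then consider general translation invariant interactions with
$\sum_{A\ni0}\|\Phi_A\|_\infty<\infty$. In this class the martingale problem can
have more than one solution, however small the sum. Nevertheless $L$ is Markov
unique with respect to every translation invariant Gibbs measure, however large
the sum.
\end{abstract}

\noindent AMS Subject Classification: 60K35, 47D07, 47B25, 82C20.

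\section{Introduction}\label{S1}

The uniqueness problem for an infinite spin system asks whether the rates at
which the individual spins flip determine the evolution of the system. They may
fail to do so because an influence can arrive from infinity in a finite time. We
examine this problem for the stochastic Ising models \cite{Gla}, i.e.\ the
systems in detailed balance with an interaction. The equilibrium theory only
requires the interaction to be absolutely summable, and by a 1976 theorem of
Holley and Stroock \cite{HS1} this also suffices for the existence of a
dynamics. But the uniqueness theorems have needed either stronger summability or
a high temperature. We determine what happens without these restrictions. For
translation invariant Ising interactions the standard dynamics are always
unique, Theorem~\ref{t1}. For general translation invariant interactions
uniqueness can fail, Theorem~\ref{t2}, but each translation invariant phase has
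only one reversible Markov dynamics, Theorem~\ref{t3}.

Set $X=\{-1,1\}^{\Zi^d}$ and let $\cd$ be the space of local functions, i.e.\
real functions of finitely many spins. Let $\sigma^x$ denote the configuration
$\sigma$ with the spin at $x$ reversed and set
$(\nabla_xf)(\sigma)=f(\sigma^x)-f(\sigma)$. Define $L$ on $\cd$ by
\begin{equation}
Lf=\sum_{x\in\Zi^d}c_x\,\nabla_xf \label{eL}
\end{equation}
where the rates $c_x\in C(X)$ are non-negative and uniformly bounded. A process
$\sigma(t)$ with c\`adl\`ag paths in $X$ solves the martingale problem if
$f(\sigma(t))-\int_0^t(Lf)(\sigma(u))\,du$ is a martingale for each $f\in\cd$.
The problem is well-posed if for each initial configuration there is exactly one
solution in law.

An interaction $\Phi$ assigns to each finite set $A\subset\Zi^d$ a function
$\Phi_A$ of the spins in $A$. Except in Example~\ref{ex} all interactions are
assumed to be translation invariant and absolutely summable,
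\[
\|\Phi\|=\sum_{A\ni0}\|\Phi_A\|_\infty<\infty\;.
\]
The inverse temperature is absorbed in $\Phi$ and Gibbs measures are defined by
the usual DLR equations (see \cite{Geo}). The energy needed to reverse the spin
at $x$ is $\Delta_x=\sum_{A\ni x}\nabla_x\Phi_A$ and the condition of detailed
balance is
\begin{equation}
c_x(\sigma)=e^{-\Delta_x(\sigma)}\,c_x(\sigma^x)\;. \label{edb}
\end{equation}
It ensures that $-L$ is symmetric and positive on $L_2(\mu)$ for each Gibbs
measure $\mu$. The standard choices are the heat-bath rates and the exponential
rates,
\begin{equation}
c_x=(1+e^{\Delta_x})^{-1}\qquad\mbox{and}\qquad c_x=e^{-\Delta_x/2}\;.
\label{erates}
\end{equation}
We call $\Phi$ an Ising interaction if $\Phi_A=-J_A\chi_A$ with $J_A$ real and
$\chi_A(\sigma)=\prod_{x\in A}\sigma_x$. This is the form in which the model is
defined in \cite{HS2} and in \cite{Lig2}, Chapter~IV. Finally let $\ca$ denote
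the Banach algebra of functions $f=\sum_A\hat f(A)\chi_A$ with
$\|f\|_\ca=\sum_A|\hat f(A)|<\infty$.

There are two classical criteria for uniqueness. The first, which developed from
the work of Dobrushin \cite{Dob}, is Liggett's condition \cite{Lig1}
\begin{equation}
\sup_x\sum_y\|\nabla_yc_x\|_\infty<\infty \label{elig}
\end{equation}
(see \cite{Sul} \cite{GG} for variants). For an Ising interaction and the rates
(\ref{erates}) it follows from $\sum_{A\ni0}|A|\,|J_A|<\infty$, and the two
conditions are equivalent if the $J_A$ are non-negative. The second is the
perturbation theorem of Holley and Stroock \cite{HS1} (see also \cite{Str}). For
translation invariant rates it requires
$\sum_{A\neq\emptyset}|\hat c_0(A)|<\hat c_0(\emptyset)$. This avoids the factor
$|A|$ but it is a high temperature condition. Our first result shows that
finiteness of the sum is enough.

\begin{thm}\label{t1}
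Assume the rates are translation invariant and $c_0$ is a strictly positive
element of $\ca$.
\begin{enumerate}
\item The closure of $L$ on $C(X)$ generates a Feller semigroup and the
martingale problem is well-posed.
\item If $(\ref{edb})$ is satisfied then $L$ is essentially self-adjoint on
$L_2(\mu)$ for every Gibbs measure $\mu$.
\end{enumerate}
Both choices $(\ref{erates})$ satisfy the assumptions for every Ising
interaction with $\sum_{A\ni0}|J_A|<\infty$.
\end{thm}

For example, let $d=1$ and $J_A=\beta\,(n\log n)^{-2}$ if $A$ is an interval of
$n\geq2$ sites, with $J_A=0$ otherwise. Then (\ref{elig}) fails for every
$\beta>0$ but the theorem applies for every $\beta$. Note that the first
statement of the theorem does not involve reversibility.

A general interaction can be expanded in the $\chi_A$ but the expansion need not
be absolutely summable. The second result shows that this is a real obstruction.

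\begin{thm}\label{t2}
For each $d\geq1$ and $\varepsilon>0$ there is a translation invariant
interaction with $\|\Phi\|\leq\varepsilon$ such that the martingale problem for
the heat-bath rates is not well-posed.
\end{thm}

Examples of non-uniqueness for spin systems were given in \cite{HS1}, and
further examples, including translation invariant ones, are due to Gray
\cite{Gra1} \cite{Gra2}. The new feature of Theorem~\ref{t2} is that the rates
come from a translation invariant absolutely summable interaction. This forces
each $n$-body term to have a norm of at most $\varepsilon/n$.

In view of Theorem~\ref{t2} one must look for a weaker form of uniqueness. Fix a
Gibbs measure $\mu$ and assume (\ref{edb}). Then $L$ is called Markov unique on
$L_2(\mu)$ if exactly one of its self-adjoint extensions generates a
submarkovian semigroup (see \cite{Ebe}). Introduce the form
\begin{equation}
l(f)=\frac12\sum_x\int c_x\,(\nabla_xf)^2\,d\mu \label{eform}
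\end{equation}
with $D(l)$ consisting of all $f\in L_2(\mu)$ for which the sum converges.

\begin{thm}\label{t3}
Let $\Phi$ be a translation invariant interaction with $\|\Phi\|<\infty$ and
$\mu$ a translation invariant Gibbs measure. Assume the rates satisfy
$(\ref{edb})$ and $\inf_{x,\sigma}c_x(\sigma)>0$.
\begin{enumerate}
\item $\cd$ is a core of $l$.
\item $L$ is Markov unique on $L_2(\mu)$.
\end{enumerate}
\end{thm}

The $L_2$-theory of the model goes back to \cite{HS2} (see also \cite{Lig2},
Section~IV.4). To our knowledge Markov uniqueness was only known as a
consequence of uniqueness criteria such as the two above. Theorem~\ref{t2} shows
that it cannot be obtained in general by solving the martingale problem.

Theorem~\ref{t1} is proved in Section~\ref{S2} and Theorem~\ref{t2} in
Section~\ref{S3}. Section~\ref{S4} contains the variance estimates which are
used in Section~\ref{S5} to prove Theorem~\ref{t3}. In Section~\ref{S6} we
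characterize ergodicity and show that Theorems~\ref{t1} and \ref{t3} both fail
for interactions which are not translation invariant.

\section{Gradient estimates}\label{S2}

In this section we prove Theorem~\ref{t1}. Condition (\ref{elig}) gives a bound
on $\sum_x\|\nabla_xe^{tL}g\|_\infty$ for each $t$. We bound the integral of
this quantity over a short time interval. The idea is to write $e^{tL}g$ as a
sum $\sum_R\chi_R\,a_R$ in which the amplitudes $a_R$ are themselves functions.
Multiplication by a character then merely permutes the amplitudes, and
positivity of the rates damps $a_R$ at a rate proportional to $|R|$. The
amplitudes are measured in an analytic norm whose radius decreases with time, as
in Ovsyannikov's proof of the Cauchy--Kovalevskaya theorem \cite{Ovs}.

For finite $T\subset\Zi^d$ set $\nabla_T=\prod_{x\in T}\nabla_x$, with
$\nabla_\emptyset=I$. For $a\in\cd$ and $\theta>0$ define
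\[
|a|_\theta=\sum_T\theta^{|T|}\,\|\nabla_Ta\|_\infty\;.
\]
This is a polynomial in $\theta$. Its derivative is denoted by $|a|'_\theta$.

\begin{lemma}\label{lnorm}
If $a,b\in\cd$ then $|ab|_\theta\leq|a|_\theta\,|b|_\theta$ and
$\sum_x|\nabla_xa|_\theta=(1+2\theta)\,|a|'_\theta$. If $b$ depends on at most
$m$ spins then $|b|_\theta\leq(1+2\theta)^m\|b\|_\infty$.
\end{lemma}
\begin{proof}
Iteration of the identity
$\nabla_x(ab)(\sigma)=(\nabla_xa)(\sigma)\,b(\sigma^x)+a(\sigma)\,(\nabla_xb)(\sigma)$
gives
$\|\nabla_T(ab)\|_\infty\leq\sum_{U\subseteq T}\|\nabla_Ua\|_\infty\|\nabla_{T\setminus U}b\|_\infty$.
This proves the first assertion. In the sum
$\sum_x\sum_T\theta^{|T|}\|\nabla_T\nabla_xa\|_\infty$ the terms with
$x\notin T$ add up to $|a|'_\theta$. The others add up to $2\theta\,|a|'_\theta$
because $\nabla_x^2=-2\nabla_x$. The last assertion follows from
$\|\nabla_Tb\|_\infty\leq2^{|T|}\|b\|_\infty$.
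\end{proof}

\begin{prop}\label{pgrad}
For all $\delta,M>0$ and each positive integer $m$ there is a $\tau>0$ with the
following property. Let $V$ be finite and
$L_V=\sum_{x\in V}(b_x+r_x)\nabla_x$ with $b_x,r_x\in\cd$. Assume each $b_x$
depends on at most $m$ spins, $2\delta\leq b_x\leq M$ and
$\|r_x\|_\ca\leq\delta$. Then
\[
\int_0^\tau\sum_{x\in V}\|\nabla_xe^{tL_V}g\|_\infty\,dt\leq2\,\delta^{-1}\|g\|_\ca
\]
for all $g\in\cd$.
\end{prop}
\begin{proof}
First, choose a finite $U\supseteq V$ such that $g$ and the $b_x$, $r_x$ depend
only on the spins in $U$. Consider the finite-dimensional space of families
$a=(a_R)_{R\subseteq U}$ of functions of these spins and set
$\Pi a=\sum_R\chi_R\,a_R$. Define
\[
(D_xa)_R=\begin{cases}\nabla_xa_R&\mbox{if }x\notin R\,,\\
-2\,a_R-\nabla_xa_R&\mbox{if }x\in R\,,\end{cases}
\qquad\quad (r*a)_R=\sum_{A\subseteq U}\hat r(A)\,a_{R\triangle A}\;.
\]
Then $\Pi D_xa=\nabla_x\Pi a$ and $\Pi(r*a)=r\,\Pi a$. Therefore the operator
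\[
Ga=\sum_{x\in V}\big(b_x\,D_xa+r_x*D_xa\big)\;,
\]
where $b_x$ multiplies each component, satisfies $\Pi G=L_V\Pi$. Let
$a(t)=e^{tG}a(0)$ where $a_R(0)$ is the constant $\hat g(R)$. Then
$\Pi a(t)=e^{tL_V}g$.

Secondly, set
\[
|a|_\theta=\sum_R|a_R|_\theta\;,\qquad |a|'_\theta=\sum_R|a_R|'_\theta\;,\qquad
[a]_\theta=\sum_R|R\cap V|\,|a_R|_\theta\;.
\]
Fix $\theta_0\in(0,1]$ with $M((1+2\theta_0)^m-1)\leq\delta/2$ and let
$\theta\leq\theta_0$. Lemma~\ref{lnorm} gives
$|b_x|_\theta-\|b_x\|_\infty\leq\delta/2$ and
\begin{equation}
\sum_{x\in V}|D_xa|_\theta\leq2\,[a]_\theta+3\,|a|'_\theta\;. \label{eD}
\end{equation}
Moreover, $|r*a|_\theta\leq\|r\|_\ca\,|a|_\theta$. Now with
$b_R=\sum_{x\in R\cap V}b_x$ one has
\[
(a+hGa)_R=(1-2h\,b_R)\,a_R+h\sum_{x\in V}\pm\,b_x\nabla_xa_R
+h\sum_{x\in V}(r_x*D_xa)_R\;.
\]
If $h>0$ and $2hM|V|\leq1$ then $0\leq1-2h\,b_R\leq1-4h\delta\,|R\cap V|$. The
terms with $T\neq\emptyset$ contribute at most $h\delta\,|R\cap V|$ to
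$|1-2h\,b_R|_\theta$. Hence $|1-2h\,b_R|_\theta\leq1-3h\delta\,|R\cap V|$. Since
$2\delta\leq M$ it follows that
\begin{align*}
|a+hGa|_\theta&\leq|a|_\theta-3h\delta\,[a]_\theta+3h(M+\delta/2)\,|a|'_\theta
+h\delta\,\big(2\,[a]_\theta+3\,|a|'_\theta\big)\\
&\leq|a|_\theta-h\delta\,[a]_\theta+6hM\,|a|'_\theta\;.
\end{align*}

Finally, set $\theta(t)=\theta_0-7Mt$ and $\tau=\theta_0/(14M)$. The function
$t\mapsto|a(t)|_{\theta(t)}$ is non-negative and Lipschitz continuous on
$[0,\tau]$, with initial value $\|g\|_\ca$. By the last estimate its upper right
derivative is at most $-\delta\,[a(t)]_{\theta(t)}-M\,|a(t)|'_{\theta(t)}$.
Therefore
\[
\int_0^\tau\big(\delta\,[a(t)]_{\theta(t)}+M\,|a(t)|'_{\theta(t)}\big)\,dt
\leq\|g\|_\ca\;.
\]
But $\|\nabla_xe^{tL_V}g\|_\infty\leq|D_xa(t)|_{\theta(t)}$, and the proposition
follows from (\ref{eD}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
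I. Let $3\delta=\min c_0$. Set
$c_0^{(n)}=\sum_{A\subseteq[-n,n]^d}\hat c_0(A)\chi_A$ and define $c_x^{(n)}$ by
translation. Then $\varepsilon_n=\|c_0-c_0^{(n)}\|_\ca$ decreases to zero. Fix
$n_0$ with $\varepsilon_{n_0}\leq\delta$. If $n\geq n_0$ then
$b_x=c_x^{(n_0)}$ and $r_x=c_x^{(n)}-b_x$ satisfy the hypotheses of
Proposition~\ref{pgrad} with $\delta$, $M$ and $m$ independent of $n$.

The rates $c^{(n)}_x$ are positive and of finite range. So by Liggett's theorem
the closure $\overline L_n$ of the corresponding operator generates a Feller
semigroup $S^{(n)}_t$, and this is the strong limit as $V\uparrow\Zi^d$ of the
semigroups in which only the spins in $V$ flip (see \cite{Lig2}, Theorem~I.3.9
and Corollary~I.3.14). Fix $g\in\cd$ and set
$f_n=\int_0^\tau e^{-t}S^{(n)}_tg\,dt$. Then
\[
(I-\overline L_n)f_n=g-e^{-\tau}S_\tau^{(n)}g\qquad\mbox{and}\qquad
\sum_x\|\nabla_xf_n\|_\infty\leq2\,\delta^{-1}\|g\|_\ca\;,
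\]
where the bound follows from Proposition~\ref{pgrad} and Fatou's lemma.

The operator $L$ satisfies the positive maximum principle, so it is dissipative
and closable. Each $f\in C(X)$ with $\sum_x\|\nabla_xf\|_\infty<\infty$ is in
$D(\overline L)$, and $\overline Lf$ is given by the series (\ref{eL}). This
follows by fixing the spins outside a large cube and using dominated
convergence. The same is true for $\overline L_n$. Consequently
\[
\|(I-\overline L)f_n-g\|_\infty\leq e^{-\tau}\|g\|_\infty
+2\,\varepsilon_n\delta^{-1}\|g\|_\ca\;.
\]
Thus the distance from $g$ to $(I-L)\cd$ is at most $e^{-\tau}\|g\|_\infty$.
Since $\tau$ is independent of $g$ this bound extends to all $g\in C(X)$. Then
$(I-L)\cd$ is dense by Riesz' lemma and $\overline L$ generates a Feller
semigroup by the Hille--Yosida theorem. This implies that the martingale problem
is well-posed (\cite{Lig2}, Theorem~I.6.8).

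\smallskip
II. The subspace $(I-L)\cd$ is dense in $C(X)$, hence in $L_2(\mu)$, and $-L$ is
symmetric and positive.

\smallskip
For an Ising interaction $\Delta_0=2\sum_{A\ni0}J_A\chi_A\in\ca$. By the
Wiener--L\'evy theorem for the compact group $X$ one has $F(\Delta_0)\in\ca$ for
every real analytic $F$ on the line (see \cite{Rud}, Section~6.2). This gives
the last statement.
\end{proof}

\section{Non-uniqueness}\label{S3}

In this section we prove Theorem~\ref{t2}. We construct a tree of sites along
which a sign $s=\pm1$ is transmitted from infinity to the origin. Each $n$-body
term is weak, but the initial configuration makes all $n$ of its translates
through a site of the tree act on that site in the same direction.

\begin{proof}[Proof of Theorem~\ref{t2}]
There are four steps.

\medskip
\noindent{\bf Step 1}\quad First we define the interaction. Assume
$\varepsilon\leq1$. For $k\geq1$ set $\varepsilon_k=2^{-k}\varepsilon$ and
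$n_k=2^{14k}n$ where $n$ is a power of two which will be fixed in Step~4.
Identify $\Zi$ with the first coordinate axis and choose pairwise disjoint sets
$A_k$ of powers of ten with $|A_k|=n_k$. Choose words
$w^a\in\{-1,1\}^{A_k}$, indexed by $a\in A_k$, each with sum zero and with mutual
Hamming distances at least $n_k/2$. One may take the non-trivial characters of
the group $(\Zi/2\Zi)^{\log_2n_k}$ and the negative of one of them. Set
\[
\Phi_{A_k}(\sigma)=-\varepsilon_k\,n_k^{-1}\,\sigma_a\,
\sgn\Big(\sum_{b\in A_k}\sigma_b\Big)
\]
if $\sigma|_{A_k}$ is at distance less than $n_k/4$ from $w^a$. There is at most
one such $a$, and if there is none set $\Phi_{A_k}(\sigma)=0$. Define $\Phi$ on
the translates of the $A_k$ by invariance and let all other terms be zero. Then
$\|\Phi\|\leq\varepsilon$.

Introduce the fields $B_y=\sigma_y\Delta_y/2$. The heat-bath rates are
$c_y=(1-\sigma_y\tanh B_y)/2$ and so $L\sigma_y=-\sigma_y+\tanh B_y$. Each
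translate of $A_k$ through $y$ contributes at most $\varepsilon_k/n_k$ to $B_y$
in absolute value. In particular $|B_y|\leq1$.

\medskip
\noindent{\bf Step 2}\quad Next we define the initial configuration. Let
$T_0=\{0\}$, let $T_k$ be the set of sums
\[
y=\sum_{i=1}^k(b_i-a_i)\qquad\mbox{with }a_i,b_i\in A_i\mbox{ and }a_i\neq b_i\;,
\]
and let $T=\bigcup_{k\geq0}T_k$. A combination of distinct powers of ten with
integer coefficients in $[-4,4]$ determines its coefficients. Hence the $T_k$
are disjoint and $y$ determines the $a_i$ and $b_i$. Set $\eta_y=w^{a_k}(b_k)$
if $y\in T_k$ with $k\geq1$, and $\eta_y=-1$ at all other sites.

If $x\in T_{k-1}$ and $a\in A_k$ we call $x-a+A_k$ a {\it branch} of level $k$
with root $x$. It consists of $x$ and $n_k-1$ points of $T_k$, and on the latter
$\eta$ agrees with the translate of $w^a$. Each $y\in T_k$ is the root of
$n_{k+1}$ branches of level $k+1$. It belongs to exactly one other branch, of
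level $k$, if $k\geq1$ and to no other branch if $k=0$.

We claim that if $A=z+A_j$ is not a branch then $\eta$ is constant on $A$ apart
from at most two sites. One may assume $A$ meets $T$, so that $z=y-b$ with
$y\in T$ and $b\in A_j$. Write $z=u+v$ where $v$ is the part of the expansion
which involves $A_j$. Then either $v=p-q-b$ with $p,q\in A_j$ and
$p\notin\{q,b\}$, or $v=-a$ with $a\in A_j$. In the first case $z+b'$, with
$b'\in A_j$, can only be in $T$ if $b'\in\{q,b\}$. In the second case the points
$u+b'-a$ with $b'\neq a$ either all lie outside $T$ or all lie in the same $T_k$
with $k\geq j$. If $k=j$ then $A$ is a branch. If $k>j$ these points have the
same $a_k$ and $b_k$, so $\eta$ is constant on them. This proves the claim.

Call a translate $A$ of $A_j$ {\it intact} in $\sigma$ if $\sigma$ and $\eta$
differ at fewer than $n_j/8$ of its sites. The constant words are at distance
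$n_j/2$ from each $w^a$, and $n_j/8+3\leq n_j/4$. Therefore an intact $A$ has
the following properties.
\begin{itemize}
\item[(a)] If $A$ is not a branch then it contributes zero to every $B_y$.
\item[(b)] If $A$ is a branch with root $y$, and $s\sum_{x\in A}\sigma_x>2$ with
$s=\pm1$, then it contributes $s\,\varepsilon_j/n_j$ to $B_y$.
\end{itemize}

\noindent{\bf Step 3}\quad Now we estimate the transmission from one level to
the next. Choose cubes $V_K\supseteq T_0\cup\ldots\cup T_K$ which increase to
$\Zi^d$. Fix $s=\pm1$ and $K\geq1$. Set $\widetilde B_y=s\,\varepsilon_{K+1}$ if
$y\in T_K$ and $\widetilde B_y=B_y$ otherwise. Let $\sigma(t)$ be the finite
Markov chain, started at $\eta$, in which each $y\in V_K$ flips at rate
$(1-\sigma_y\tanh\widetilde B_y)/2$ and the other spins are fixed.

Set $\tau=2^{-16}$ and $I_k=[8^{-k}\tau,(7/8)^k\tau]$ for $k\geq0$. The rates
are at most one, so the chain can be driven by independent Poisson clocks of
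rate one. Hence a given translate of $A_j$ fails to be intact at time $u$ with
probability at most $2^{n_j}u^{n_j/8}$. If $u\leq(7/8)^k\tau$ the probability
that some translate through a given site fails to be intact is therefore at most
\[
\sum_{j\geq1}n_j\,2^{-n_j}(7/8)^{kn_j/8}\leq q_k\;,\qquad\mbox{where}\quad
q_k=2^{-14k}\sum_{j\geq1}n_j\,2^{-n_j}\;.
\]
For $1\leq k\leq K$ let $p_k$ be the supremum of
$\Pb\big(s\sum_{x\in A}\sigma_x(t)\leq2\big)$ over $t\in I_k$ and the branches
$A$ of level $k$. Set $p_{K+1}=0$.

Fix $0\leq k\leq K$, $y\in T_k$ and $t\in I_k$ and write
$\gamma=\varepsilon_{k+1}$. Note that $[t/8,7t/8]\subseteq I_{k+1}$. Let
$\lambda(u)=\gamma$ on $[t/8,7t/8]$ and $\lambda(u)=-\gamma$ on the rest of
$[0,t]$. Then
\begin{equation}
\Ei\big(\lambda(u)-s\widetilde B_y(\sigma(u))\big)_+\leq\delta_k\;,
\qquad\mbox{where}\quad\delta_k=2\gamma\,p_{k+1}+2\,q_k+n_k^{-1}\;,
\label{efield}
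\end{equation}
with the convention $n_0^{-1}=0$. Indeed, the left side is zero if $k=K$. If
$k<K$ and all translates through $y$ are intact then (a) and (b) give
$sB_y\geq\gamma-2\gamma\zeta-n_k^{-1}$ where $\zeta\in[0,1]$ is the proportion
of the branches $A$ with root $y$ for which $s\sum_{x\in A}\sigma_x\leq2$.
Moreover, $\Ei\,\zeta\leq p_{k+1}$ at each time in $I_{k+1}$. On the remaining
event the integrand is at most two.

Dynkin's formula gives
\[
s\,(e^t\sigma_y(t)-\eta_y)
=\int_0^te^u\tanh\big(s\widetilde B_y(\sigma(u))\big)\,du+M_y
\]
with $\Ei M_y=0$ and $\Ei M_y^2\leq4\,e^{2\tau}\tau\leq1$. The $M_y$ are
mutually orthogonal because distinct spins do not flip simultaneously. Now
$\int_0^te^u\tanh\lambda(u)\,du\geq(t/4)(3-e^\tau)\tanh\gamma\geq\gamma t/4$.
Since $\tanh$ is an increasing contraction it follows from (\ref{efield}) that
\begin{equation}
s\,(e^t\sigma_y(t)-\eta_y)\geq\gamma t/4-Y_y+M_y
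\qquad\mbox{with}\quad Y_y\geq0\;,\quad\Ei Y_y\leq2\,t\,\delta_k\;.
\label edrift
\end{equation}

Let $k\geq1$ and let $A$ be a branch of level $k$. Average the last inequality
over the $n_k-1$ sites of $A\cap T_k$ and denote the averages of the $Y_y$ and
$M_y$ by $\overline Y$ and $\overline M$. The sum of $\eta$ over these sites is
$\pm1$. So if $s\sum_{x\in A}\sigma_x(t)\leq2$ the average of the left side is
at most $10/n_k$. If in addition $10/n_k\leq\gamma t/16$ then
$\overline Y\geq\gamma t/8$ or $|\overline M|\geq\gamma t/16$. The inequalities
of Markov and Chebyshev now give
\[
\Pb\Big(s\sum_{x\in A}\sigma_x(t)\leq2\Big)
\leq16\,\delta_k\gamma^{-1}+512\,(n_k\gamma^2t^2)^{-1}\;.
\]
This bound also holds if $10/n_k>\gamma t/16$ since the last term then exceeds
one. Thus $p_k\leq32\,p_{k+1}+r_k$ with
\[
r_k=\varepsilon_{k+1}^{-1}\,(32\,q_k+16\,n_k^{-1})
+512\cdot64^k\,(n_k\,\varepsilon_{k+1}^2\tau^2)^{-1}\;.
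\]

\noindent{\bf Step 4}\quad Iteration gives $p_1\leq\sum_{k\geq1}32^{k-1}r_k$.
But $32^kr_k\leq C\,2^{-k}(q_0+n^{-1})$ with $C$ depending only on
$\varepsilon$, and $q_0\to0$ as $n\to\infty$. Therefore one can fix $n$ such
that $\delta_0\leq\varepsilon_1/16$ for all $K$ and both signs $s$. The lower
bound of Step~3 with $k=0$, $y=0$ and $t=\tau$ then yields
\begin{equation}
s\,\big(e^\tau\,\Ei\,\sigma_0(\tau)-\eta_0\big)\geq\varepsilon_1\tau/8\;.
\label{esep}
\end{equation}
Each site lies in at most one $T_K$. So for each $f\in\cd$ the generator of the
chain agrees with $L$ on $f$ for all large $K$. Hence the laws of the chains are
relatively compact and every limit point as $K\to\infty$ solves the martingale
problem for $L$ with initial configuration $\eta$ (see \cite{EK}, Lemma~4.5.1
and Remark~4.5.2). As the rates are bounded the limits have no fixed times of
discontinuity, and they satisfy (\ref{esep}). The limits for $s=1$ and $s=-1$
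are consequently different.
\end{proof}

\section{Variance estimates}\label{S4}

In this section we show that little is lost if the spins on a sparse random set
are concealed. The starting point is a Poincar\'e inequality for perturbations
of product measures whose constant does not depend on the number of spins in the
perturbing terms.

The proof removes the perturbation gradually by a coupling of Edwards--Sokal
type \cite{ES}. This is a localization scheme in the sense of \cite{CE}, similar
to the edge-tilting scheme of \cite{CJMYZ}. We control it by the trickle-down
argument of Oppenheim \cite{Opp}, which was adapted to localization schemes in
\cite{AKV}.

\begin{lemma}\label{lvar}
Let $I$ be a finite set and $\pi$ a product probability measure on
$\{-1,1\}^I$. Let $(\psi_j)$ be a countable family of functions such that
$\psi_j$ depends only on the spins in $A_j\subseteq I$ and
$0\leq\psi_j\leq w_j$. Assume $w=\sum_jw_j<\infty$ and
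$\sum_{j:\,x\in A_j}w_j\leq1/6$ for all $x\in I$. Then the probability measure
$\nu$ proportional to $e^{\sum_j\psi_j}\pi$ satisfies
\begin{equation}
\Var_\nu(f)\leq\sum_{x\in I}\nu\big((\nabla_xf)^2\big) \label{epoin}
\end{equation}
for all $f$. Moreover,
\begin{equation}
\Var_\nu\Big(\sum_jw_j\,g_j\Big)\leq\sum_jw_j\Var_\nu(g_j) \label{esum}
\end{equation}
whenever the $g_j$ are uniformly bounded and $g_j$ depends only on the spins in
$A_j$.
\end{lemma}
\begin{proof}
By approximation one may assume the family is finite. For $s\in[0,1]$ let
$\cm_s$ be the set of probability measures proportional to
$e^{s\sum_j\psi_j}\pi'$ where $\pi'$ is any product measure, possibly
degenerate. Write $\nu(f|A)$ for the conditional expectation given the spins in
$A$. Let $C(s)$ be the least constant such that
\[
\sum_jw_j\Var_\nu\big(\nu(f|A_j)\big)\leq C(s)\Var_\nu(f)
\]
for all $\nu\in\cm_s$ and all $f$. On functions of mean zero the adjoint of
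$f\mapsto(\nu(f|A_j))_j$, with respect to the weights $w_j$, is
$(g_j)\mapsto\sum_jw_jg_j$. So $C(s)$ is also the least constant such that
$\Var_\nu(\sum_jw_jg_j)\leq C(s)\sum_jw_j\Var_\nu(g_j)$ throughout $\cm_s$.
Clearly $C(s)\leq w$. Let $\Gamma(s)$ be the least constant such that
$\Var_\nu(f)\leq\Gamma(s)\sum_x\nu((\nabla_xf)^2)$ throughout $\cm_s$.

For a product measure the orthogonal Hoeffding decomposition $f=\sum_Tf_T$ gives
$\Var_\nu(\nu(f|A))=\sum_{\emptyset\neq T\subseteq A}\nu(f_T^2)$. Hence
$C(0)\leq1/6$. Tensorization of the variance gives $\Gamma(0)\leq1/4$.

Next let $0<h\leq s$ and let $\sigma$ have law $\nu\in\cm_s$. Given $\sigma$,
form a set $\omega$ by including each index $j$ independently with probability
$1-e^{-h\psi_j(\sigma)}$. Thus $\omega$ has conditional probability
$q\prod_{j\in\omega}(e^{h\psi_j}-1)$ where $q=e^{-h\sum_j\psi_j}$. Let $Y$
consist of $\omega$ and the spins in $\bigcup_{j\in\omega}A_j$. The product over
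$\omega$ is a function of $Y$. Therefore the conditional law of $\sigma$ given
$Y$ belongs to $\cm_{s-h}$.

Assume $\nu(f)=0$ and $\nu(f^2)=1$. We split $\Ei\big(\Ei(f|Y)^2\big)$ according
to the value of $\omega$, and use $e^{-hw}\leq q\leq1$. The empty set
contributes $\nu(f(q-1))^2/\nu(q)\leq h^2w^2e^{hw}$. The sets with $|\omega|\geq2$
contribute at most $\Ei(f^2\,1_{|\omega|\geq2})\leq h^2w^2$. The set $\{j\}$
contributes
\[
\nu\Big((e^{h\psi_j}-1)\,\frac{\nu(fq|A_j)^2}{\nu(q|A_j)}\Big)
\leq h\,w_j\,e^{2hw}\big(\|\nu(f|A_j)\|_{L_2(\nu)}+hw\big)^2\;.
\]
The total is at most $h\,C(s)+\kappa h^2$ with $\kappa$ depending only on $w$.
Consequently
\[
\big(1-h\,C(s)-\kappa h^2\big)\Var_\nu(f)\leq\Ei\Var(f|Y)
\]
for all $f$. Now apply the definitions of $C(s-h)$ and $\Gamma(s-h)$ to the
conditional laws. These laws average to $\nu$, and
$\Ei\Var(g_j|Y)\leq\Var_\nu(g_j)$. Hence
\begin{equation}
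\big(1-h\,C(s)-\kappa h^2\big)\,C(s)\leq C(s-h)\;,\qquad
\big(1-h\,C(s)-\kappa h^2\big)\,\Gamma(s)\leq\Gamma(s-h)\;. \label{erec}
\end{equation}

Finally take $h=1/n$ with $n$ so large that $hw+\kappa h^2\leq1/2$ and
$\rho=(1-h-\kappa h^2)^{-1}$ satisfies $\rho\geq1$ and $\rho^n\leq3$. Suppose
$1\leq i\leq n$ and $C((i-1)h)\leq\rho^{i-1}/6$. Then (\ref{erec}) first gives
$C(ih)\leq2\,C((i-1)h)\leq1$, and a second application gives
$C(ih)\leq\rho^i/6$. By induction $C(ih)\leq1/2$ for all $i\leq n$. This proves
(\ref{esum}). It also gives $\Gamma(1)\leq\rho^n\,\Gamma(0)\leq1$, which is
(\ref{epoin}).
\end{proof}

Now adopt the assumptions of Theorem~\ref{t3}. Measure distances in $\Zi^d$ by
the maximum norm and fix an integer $N\geq1$ such that
\[
\sum_{A\ni0,\;\diam A>N}\|\Phi_A\|_\infty\leq1/12\;.
\]
Call $A$ {\it long} if $\diam A>N$ and {\it short} otherwise. Call
$E\subset\Zi^d$ {\it sparse} if its points are at mutual distances greater than
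$N$. Let $P_B$ denote the conditional expectation on $L_2(\mu)$ given the spins
in $B$. The image of $\mu$ under $\sigma\mapsto\sigma^x$ is $e^{-\Delta_x}\mu$
and $|\Delta_x|\leq2\|\Phi\|$. So the $\nabla_x$ are uniformly bounded operators
on $L_2(\mu)$. Set
\[
e(f)=\sum_x\|\nabla_xf\|_2^2\;.
\]

\begin{prop}\label{psparse}
If $E$ is a random sparse set with a translation invariant law then
\[
\Ei\,\|f-P_{E^{\rm c}}f\|_2^2\leq\Pb(0\in E)\;e(f)
\]
for all $f\in L_2(\mu)$ with $e(f)<\infty$.
\end{prop}
\begin{proof}
Take $\sigma$ with law $\mu$ and independent of $E$, and let $\|\cdot\|$ denote
the $L_2$-norm for the joint law. Let $\cg$ be the $\sigma$-algebra generated by
$E$ and the spins outside $E$. For a cube $V$ let $\cg_V$ be generated by $E$
and the spins outside $E\cap V$, and set $\cg_\infty=\bigcap_V\cg_V$. Then
$\cg\subseteq\cg_\infty$ and $\Ei(f|\cg)=P_{E^{\rm c}}f$.

First, the conditional law $\nu$ of $\sigma$ given $\cg_V$ is the Gibbs
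distribution on $E\cap V$ with the other spins as boundary condition. A short
set contains at most one point of $E$, so the short terms define a product
measure $\pi$. For each long $A$ which meets $E\cap V$ set
$\psi_A=\|\Phi_A\|_\infty-\Phi_A$ and $w_A=2\|\Phi_A\|_\infty$. Then
Lemma~\ref{lvar} applies to $\nu$. Taking the expectation of (\ref{epoin}) one
finds
\[
\|f-\Ei(f|\cg_V)\|^2\leq\Pb(0\in E)\;e(f)\;.
\]
By martingale convergence the same bound holds with $\cg_\infty$ in place of
$\cg_V$.

It remains to prove that the orthogonal projection
$Q=\Ei(\,\cdot\,|\cg_\infty)-\Ei(\,\cdot\,|\cg)$ vanishes on $L_2(\mu)$. It
suffices to consider $g\in\cd$. Let $g$ depend on the spins in the cube $U$, let
$g_z$ be its translate by $z$ and set $V'=\{z:z+U\subseteq V\}$. The joint law
and the two $\sigma$-algebras are translation invariant. Hence
$\|Qg_z\|=\|Qg\|$ for all $z$.

Let $\cc$ be the family of long sets which meet $E\cap V$ and are not contained
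in $V$. Then
\[
\sum_{A\in\cc}w_A\leq\beta_V\;,\qquad\mbox{where}\quad
\beta_V=2\sum_{x\in V}\;\sum_{A\ni x,\;A\not\subseteq V}\|\Phi_A\|_\infty\;,
\]
and $\beta_V/|V|\to0$ as $V\uparrow\Zi^d$ because $\|\Phi\|<\infty$. For
$s\in[0,1]$ define $\nu^s$ as $\nu$ but with $\psi_A$ replaced by $s\psi_A$ for
$A\in\cc$. If $z\in V'$ then $\nu^0(g_z)$ does not involve any spin in
$E\setminus V$, so it is $\cg$-measurable. Moreover, $\nu^1(g_z)=\Ei(g_z|\cg_V)$.
Therefore
\begin{equation}
Qg_z=Q\big(\nu^1(g_z)-\nu^0(g_z)\big)\;. \label{eQ}
\end{equation}

Now fix $E$ and the boundary condition. Let $G=\sum_{z\in V'}\lambda_zg_z$ with
$\sum_z\lambda_z^2=1$ and let $W=\sum_{A\in\cc}\psi_A$. Lemma~\ref{lvar} applies
to each $\nu^s$ with the same weights $w_A$. By (\ref{epoin}) and Young's
inequality $\Var_{\nu^s}(G)\leq a^2$ where $a=\sum_x\|\nabla_xg\|_\infty$. By
(\ref{esum}) one has $\Var_{\nu^s}(W)\leq\beta_V$. But the derivative of
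$s\mapsto\nu^s(G)$ is $\Cov_{\nu^s}(G,W)$. Hence
$|\nu^1(G)-\nu^0(G)|^2\leq a^2\beta_V$, and optimization over the $\lambda_z$
gives
\[
\sum_{z\in V'}|\nu^1(g_z)-\nu^0(g_z)|^2\leq a^2\beta_V\;.
\]
It follows from (\ref{eQ}) that $|V'|\,\|Qg\|^2\leq a^2\beta_V$. Since
$|V'|/|V|\to1$ one concludes that $Qg=0$.
\end{proof}

\section{Markov uniqueness}\label{S5}

In this section we prove Theorem~\ref{t3}. For finite $\Lambda$ let $l_\Lambda$
be the bounded form obtained by restricting the sum (\ref{eform}) to
$x\in\Lambda$. Detailed balance gives
\begin{equation}
l_\Lambda(f,g)=-\sum_{x\in\Lambda}\int c_x\,f\,\nabla_xg\,d\mu\;. \label{eparts}
\end{equation}
The form $l$ is the increasing limit of the $l_\Lambda$. So it is closed and it
is a Dirichlet form. By (\ref{eparts}) one has $l(f,g)=-(f,Lg)$ for $f\in D(l)$
and $g\in\cd$. Thus the generator associated with $l$ is a submarkovian
extension of $L$. Let $l_0$ denote the closure of the restriction of $l$ to
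$\cd$.

We first show that every submarkovian extension lies between $l_0$ and $l$. The
method is to truncate the approximating forms of the extension, pass to the
limit and then remove the truncation. It is the one used for diffusion operators
in \cite{FOT}, Section~3.3, \cite{Ebe}, Chapter~3, and \cite{RS}, Theorem~1.1.

\begin{prop}\label{pmax}
Let $S_t$ be a self-adjoint submarkovian semigroup on $L_2(\mu)$ whose generator
extends $L$, and let $k$ be its Dirichlet form. Then $k$ extends $l_0$ and
$D(k)\subseteq D(l)$.
\end{prop}
\begin{proof}
The form $k$ is closed and agrees with $l$ on $\cd$, so it extends $l_0$. Since
$L1=0$ one has $S_t1=1$. Hence, by Kolmogorov's extension theorem, there is a
symmetric probability measure $m_t$ on $X\times X$ with marginals $\mu$ such that
$\int f(\sigma)g(\sigma')\,dm_t=(f,S_tg)$ for all $f,g\in L_2(\mu)$. By spectral
theory
\[
(2t)^{-1}\int(f(\sigma')-f(\sigma))^2\,dm_t=t^{-1}(f,(I-S_t)f)\leq k(f)
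\]
for all $f\in D(k)$. A local function $U$ on $X\times X$ which vanishes on the
diagonal is a finite sum of terms $u(\sigma)(v(\sigma')-v(\sigma))$ with
$u,v\in\cd$. Therefore
\begin{equation}
\lim_{t\to0}t^{-1}\int f(\sigma)\,U(\sigma,\sigma')\,dm_t
=\sum_x\int c_x(\sigma)\,f(\sigma)\,U(\sigma,\sigma^x)\,d\mu \label{elim}
\end{equation}
for all $f\in L_2(\mu)$.

Fix $g\in\cd$ and a finite $\Lambda$. Choose a finite $V\supseteq\Lambda$ such
that $g$ depends only on the spins in $V$. Set
$U(\sigma,\sigma')=g(\sigma')-g(\sigma)$ if $\sigma$ and $\sigma'$ differ at
exactly one site of $V$ and this site is in $\Lambda$. Set $U=0$ otherwise. Then
$U$ is antisymmetric, and (\ref{eparts}) and (\ref{elim}) give
\[
l_\Lambda(f,g)=\lim_{t\to0}\,(2t)^{-1}\int(f(\sigma')-f(\sigma))\,U\,dm_t\;,
\qquad l_\Lambda(g)=\lim_{t\to0}\,(2t)^{-1}\int U^2\,dm_t\;.
\]
Thus $l_\Lambda(f,g)^2\leq k(f)\,l_\Lambda(g)$ for $f\in D(k)$ by the
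Cauchy--Schwarz inequality. Letting $g\to f$ in $L_2(\mu)$ one obtains
$l_\Lambda(f)\leq k(f)$. Since $\Lambda$ is arbitrary $f\in D(l)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Statement~I asserts that $l_0=l$. Statement~II follows from this by
Proposition~\ref{pmax}. The forms $l$ and $e$ are equivalent, and the closed form
$l_0$ is lower semicontinuous on $L_2(\mu)$. So it suffices to show that each
$f\in L_2(\mu)$ with $e(f)<\infty$ is the $L_2$-limit of local functions on which
$e$ is bounded. We construct them in three steps.

\medskip
\noindent{\bf Step 1}\quad First we generate sparse sets by random sequential
adsorption (see, for example, \cite{Pen}). Attach independent exponential times
of mean one to the sites of $\Zi^d$. Examine the sites of a cube $\Lambda$ at
these times and accept a site if it is at distance greater than $N$ from all
those already accepted. Let $E^\Lambda_t$ be the set accepted up to time $t$.
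Call $x\in\Lambda$ {\it free} for $E$ if its distance from $E$ exceeds $N$. Then
$E^\Lambda_t$ is the Markov chain, started at the empty set, in which each free
site is added at rate one.

Set $D=(2N+1)^d$. The acceptance of $x$ depends only on the sites which can be
reached from $x$ by steps of length at most $N$ along which the times decrease.
There is such a path of $n$ steps with probability at most $D^n/n!$. Hence as
$\Lambda\uparrow\Zi^d$ the $E^\Lambda_t$ almost surely stabilize on each finite
set. The limit $E_t$ is sparse, its law is translation invariant and
$\Pb(0\in E_t)\leq t$.

Let $F(E)$ be the number of free sites. For sparse $E\subseteq\Lambda$ the
probability $p_s(E)$ that $E^\Lambda_s=E$ is given by
\[
p_s(E)=\int_{[0,s]^E}\exp\Big(-\int_0^sF(\{x\in E:u_x\leq u\})\,du\Big)
\prod_{x\in E}du_x\;.
\]
Deletion of one point increases $F$ by at most $D$. Therefore
\begin{equation}
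p_s(E)\leq s\,e^{Ds}\,p_s(E\setminus\{x\}) \label{edel}
\end{equation}
for all $x\in E$.

\medskip
\noindent{\bf Step 2}\quad Set $f_E=P_{\Lambda\setminus E}f\in\cd$ and define
\[
v_\Lambda(s)=\sum_Ep_s(E)\,\|f-f_E\|_2^2\;,\qquad
z_\Lambda(s)=\sum_Ep_s(E)\,e(f_E)\;.
\]
We next bound the energy $z_\Lambda$ by the derivative of the error $v_\Lambda$.
Let $d_x(E)=\|f_E-f_{E\cup\{x\}}\|_2^2$. By Pythagoras' theorem this is the
increase of $\|f-f_E\|_2^2$ when $x$ is added to $E$. Hence
\[
v_\Lambda'(s)=\sum_Ep_s(E)\sum_{x\ {\rm free\ for}\ E}d_x(E)\;.
\]
Choose $b$ such that $\|\nabla_yg\|_2^2\leq b\,\|g\|_2^2$ for all $y$ and $g$. If
$y\notin\Lambda$ then $\nabla_yf_E=0$. If $y$ is free for $E$ then
$\|\nabla_yf_E\|_2^2\leq b\,d_y(E)$ because $\nabla_yf_{E\cup\{y\}}=0$. Every
other $y$ is within distance $N$ of some $x\in E$, and then
\[
\|\nabla_yf_E\|_2^2\leq2\,\|\nabla_yf_{E'}\|_2^2+2\,b\,d_x(E')
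\]
where $E'=E\setminus\{x\}$. Note that $x$ is free for $E'$. Summing over $y$ and
$E$, and using (\ref{edel}), one finds
\begin{align*}
z_\Lambda(s)&\leq b\,v_\Lambda'(s)+2s\,e^{Ds}\sum_{E'}p_s(E')
\sum_{x\ {\rm free\ for}\ E'}\;\sum_{|y-x|\leq N}
\big(\|\nabla_yf_{E'}\|_2^2+b\,d_x(E')\big)\\
&\leq b\,v_\Lambda'(s)+2Ds\,e^{Ds}\big(z_\Lambda(s)+b\,v_\Lambda'(s)\big)\;.
\end{align*}
All the sums are finite. So if $4Dt\,e^{Dt}\leq1$ then
$z_\Lambda(s)\leq3\,b\,v_\Lambda'(s)$ for all $s\leq t$.

\medskip
\noindent{\bf Step 3}\quad For such $t>0$ define the local function
\[
g_{\Lambda,t}=t^{-1}\int_0^t\sum_Ep_s(E)\,f_E\,ds\;.
\]
Since $v_\Lambda$ is increasing, convexity and Step~2 give
\begin{equation}
\|f-g_{\Lambda,t}\|_2^2\leq v_\Lambda(t)\qquad\mbox{and}\qquad
e(g_{\Lambda,t})\leq3\,b\,t^{-1}v_\Lambda(t)\;. \label{eapprox}
\end{equation}
If $V$ is finite then almost surely
$\Lambda\setminus E^\Lambda_t\supseteq V\setminus E_t$ for all large $\Lambda$.
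Hence $\limsup_\Lambda v_\Lambda(t)\leq\Ei\,\|f-P_{V\setminus E_t}f\|_2^2$. Now
let $V\uparrow\Zi^d$. Martingale convergence and Proposition~\ref{psparse} yield
\[
\limsup_{\Lambda\uparrow\Zi^d}v_\Lambda(t)
\leq\Ei\,\|f-P_{E_t^{\rm c}}f\|_2^2\leq t\,e(f)\;.
\]
Thus one can choose $\Lambda(t)$ with $v_{\Lambda(t)}(t)\leq t\,(e(f)+1)$. By
(\ref{eapprox}) the $g_{\Lambda(t),t}$ converge to $f$ in $L_2(\mu)$ as $t\to0$
and $e(g_{\Lambda(t),t})\leq3\,b\,(e(f)+1)$.
\end{proof}

\section{Concluding remarks}\label{S6}

We end with one consequence of Theorem~\ref{t3} and a discussion of the
hypotheses.

\subsection{Ergodicity}

The semigroup on $L_2(\mu)$ is called ergodic if its only invariant functions
are the constants. The relation between ergodicity and extremality is classical
for well-posed models (see \cite{HS2} and \cite{Lig2}, Section~IV.4). It now
extends to all absolutely summable interactions.

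\begin{cor}
Under the assumptions of Theorem~$\ref{t3}$ the semigroup generated by the
submarkovian extension of $L$ is ergodic if and only if $\mu$ is an extreme
point of the set of all Gibbs measures.
\end{cor}
\begin{proof}
The form of the semigroup is $l$. So $f$ is invariant if and only if
$\nabla_xf=0$ almost everywhere for all $x$, i.e.\ if and only if $f$ is almost
everywhere equal to a tail measurable function. But a Gibbs measure is extreme
if and only if its tail is trivial (\cite{Geo}, Theorem~7.7).
\end{proof}

\subsection{Inhomogeneous interactions}

Translation invariance cannot be replaced in Theorems~\ref{t1} and \ref{t3} by a
uniform bound on $\sum_{A\ni x}|J_A|$.

\begin{exam}\label{ex}
Enumerate the sites of $\Zi^2$ by $j=1,2,\ldots$ and let $\nu_+\neq\nu_-$ be the
pure phases of the nearest neighbour Ising model on $\Zi^2$ at a large inverse
temperature $\beta$. Set $\rho=(1+e^{8\beta})^{-1}$ and partition $\Zi^d$ into
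finite sets $B_j$ with $|B_j|\geq(2/\rho)^j$. Set $J_A=\beta$ if
$A=B_i\cup B_j$ with $i$ and $j$ neighbours, and $J_A=0$ otherwise. Then
$\sum_{A\ni x}|J_A|=4\beta$ for all $x$. Let $\mu_\pm$ be the measures under
which the parities $y_j=\chi_{B_j}$ have law $\nu_\pm$ and, given the parities,
the blocks are independent and uniform. They are Gibbs measures, and so is
$\mu=(\mu_++\mu_-)/2$. Use either of the rates (\ref{erates}). The sign $f$ of
the mean magnetization of the $y_j$ is a tail function equal to $\pm1$ almost
surely under $\mu_\pm$. Thus $l(f)=0$ and $\|f\|_2=1$.

Let $g\in\cd$ and let $\overline g(y)$ be its conditional expectation given the
parities. If $x\in B_j$ the conditional expectation of $\nabla_xg$ is
$\nabla_j\overline g$. Hence
\[
\sum_j|B_j|\;\nu_+\big((\nabla_j\overline g)^2\big)
\leq\sum_x\mu_+\big((\nabla_xg)^2\big)\leq2\,e(g)\;.
\]
Let $\nu_j$ be the product of the marginal of $\nu_-$ on the first $j$ spins and
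the marginal of $\nu_+$ on the others. The single-site conditional probabilities
of $\nu_+$ are at least $\rho$, so $\nu_j\leq\rho^{-j}\nu_+$. Replacing the
spins one at a time gives
\[
2\,|(f,g)|=|\nu_+(\overline g)-\nu_-(\overline g)|
\leq\sum_j\nu_j(|\nabla_j\overline g|)
\leq\sum_j\rho^{-j/2}\,\nu_+\big((\nabla_j\overline g)^2\big)^{1/2}
\leq(2\,e(g))^{1/2}\;.
\]
This bound extends to all $g\in D(l_0)$ but it is false for $g=f$. Therefore
$l_0\neq l$. Both are Dirichlet forms whose generators extend $L$, so $L$ is not
Markov unique. In particular it is not essentially self-adjoint and its closure
on $C(X)$ is not a generator.
\end{exam}

\subsection{Other rates and interactions}

The function $\prod_{x\in A}(1+\sigma_x)/2$ has norm one in $\ca$. Hence
Theorem~\ref{t1} also covers the lattice gas interactions
$\Phi_A=-J_A\prod_{x\in A}(1+\sigma_x)/2$ with $\sum_{A\ni0}|J_A|<\infty$. The
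Metropolis rates $1\wedge e^{-\Delta_x}$ are not analytic functions of
$\Delta_x$, so the last statement of Theorem~\ref{t1} does not include them.
They are covered by Theorem~\ref{t3}.

Two questions remain for rates outside $\ca$. We do not know whether Markov
uniqueness can be strengthened to essential self-adjointness in
Theorem~\ref{t3}. Nor do we know whether that theorem holds for Gibbs measures
which are not translation invariant. Invariance of $\mu$ was used only in the
proof of Proposition~\ref{psparse}.

\end{document}
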